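\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Scal}{Scal}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,d}
\newcommand{\eps}{\varepsilon}
\title{Sharp $L^p$ Sobolev and logarithmic Sobolev inequalities
for submanifolds of Cartan--Hadamard manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the $L^p$ Michael--Simon inequality with the sharp Aubin--Talenti constant, for $2\le p<m$, on $m$-dimensional immersed submanifolds of Cartan--Hadamard manifolds in every codimension. The coefficient of the mean-curvature term depends only on $p$. In particular, minimal submanifolds satisfy the Euclidean Sobolev inequality in this range. For every $p\ge2$ we also obtain the sharp Gagliardo--Nirenberg inequalities of Del Pino and Dolbeault and the sharp $L^p$ logarithmic inequality, the latter with the optimal subtraction $((m-1)b/p)^p$ when the ambient curvature is at most $-b^2$. These results follow from an extrapolation theorem valid on any Riemannian manifold: the quadratic logarithmic inequality with the Euclidean constant implies all of them, with no loss in the leading constant. The range $p<2$ is not reached.

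\medskip
\emph{AMS Classification 2020:} Primary 46E35; Secondary 53C42, 35J92.
\end{abstract}

\tableofcontents

\section{Introduction}

The inequalities of Michael and Simon \cite{MS} and Hoffman and Spruck \cite{HS} give a Sobolev inequality on every submanifold of a Cartan--Hadamard manifold, at the price of a mean-curvature term. The basic question about them is whether the gradient term can carry the Euclidean constant of Aubin \cite{Au} and Talenti \cite{Ta}. For quadratic energies this was answered recently, in \cite{OAI} for hypersurfaces and by Chen and Ma \cite{ChM} in any codimension. Those proofs test the second variation of a minimizer against centered coordinate functions, and they use the quadratic structure throughout. Here we answer the question for every exponent $p\ge2$.

Let $m\ge2$ and $k\ge1$. The ambient manifold $(M^{m+k},g)$ is complete and simply connected, and $\Sec_M\le-b^2$ with $b\ge0$. We consider a smooth immersion $\iota:\Sigma^m\to M$ of a manifold without boundary, which need not be complete, connected or orientable. Its mean curvature vector $H$ is the trace of the second fundamental form. Gradients, integrals and norms refer to the induced metric and its measure $d\sigma$. The space of compactly supported Lipschitz functions is denoted by $\Lip_c(\Sigma)$. We always write $q=p/(p-1)$.

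\paragraph{The sharp power inequality.}
For $p<m$ put $p^*=mp/(m-p)$. The Aubin--Talenti constant is
$$
S_{m,p}=\frac{\|\nabla U\|_{L^p(\R^m)}}{\|U\|_{L^{p^*}(\R^m)}},
\qquad U(x)=\bigl(1+|x|^q/q\bigr)^{1-m/p}.
$$

\begin{theorem}\label{thm:sobolev}
For each $p\ge2$ there is a constant $C_p$, depending only on $p$, with the following property. If $m>p$, then every $v\in\Lip_c(\Sigma)$ satisfies
\begin{equation}\label{eq:sobolev}
S_{m,p}^2\|v\|_{p^*}^2\le\|\nabla v\|_p^2+C_p\|Hv\|_p^2.
\end{equation}
In particular, $S_{m,p}\|v\|_{p^*}\le\|\nabla v\|_p$ when $\Sigma$ is minimal. The constant $S_{m,p}$ cannot be increased on any $\Sigma$.
\end{theorem}

For $p=2$ the inequality is known, with the best coefficient of $H$; see \cite{OAI,ChM} and, in space forms, Case and Mengesha \cite{CaM}. For other exponents, the usual route on a minimal submanifold is symmetrization, which requires the sharp isoperimetric inequality. In Euclidean space that inequality is due to Brendle \cite{Br} in codimension at most two, to Han and Xu \cite{HX} in codimension at most four, and to Li, Wu and Zhou \cite{LWZ} for surfaces. Impera, Rimoldi and Veronelli \cite{IRV} obtain the Euclidean constant in hyperbolic space up to codimension four. Under a curvature upper bound alone, Choe \cite{Cho} treats minimal surfaces with at most two boundary components.

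Optimal transport gives a second route in Euclidean space. Balogh, Krist\'aly and Mester \cite{BKM} used it to find asymptotically sharp constants independent of the codimension, and Xu and Zhu \cite{XZ} to prove sharp Sobolev inequalities on minimal immersions. We make no claim of novelty for Euclidean minimal submanifolds. To our knowledge, neither route is available in a general Cartan--Hadamard manifold, and there Theorem~\ref{thm:sobolev} is new for every $2<p<m$, even for minimal hypersurfaces.

\paragraph{The logarithmic inequality and its curvature correction.}
Put
\begin{equation}\label{eq:cL}
c_{m,p}=\int_{\R^m}e^{-|x|^q/q}\dd x,\qquad
L_{m,p}=m\,p^{-p}e^{p-1}c_{m,p}^{p/m}.
\end{equation}
The second number is the sharp constant in the Euclidean $L^p$ logarithmic inequality of Del Pino and Dolbeault \cite{DD} and Gentil \cite{Ge}.

\begin{theorem}\label{thm:log}
Let $2\le p<\infty$. Every $v\in\Lip_c(\Sigma)$ with $\|v\|_p=1$ satisfies
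\begin{equation}\label{eq:log}
\Bigl(\|\nabla v\|_p^2+\frac{C_p}{p^2}\|Hv\|_p^2\Bigr)^{p/2}
-\Bigl(\frac{(m-1)b}{p}\Bigr)^p
\ge L_{m,p}\exp\Bigl(\frac pm\int_\Sigma|v|^p\log|v|^p\dd\sigma\Bigr).
\end{equation}
The constant $L_{m,p}$ cannot be increased on any $\Sigma$. Over the class of all such immersions, the subtracted term is maximal for each $b>0$, and the quadratic combination of the two norms cannot be replaced by one with a larger exponent.
\end{theorem}

For $p=2$ we may take $C_2=1$, and \eqref{eq:log} is then the logarithmic inequality of \cite{ChM}, which is our geometric input. The role of the exponent two agrees with what is known on closed manifolds. By the Nash embedding theorem, \eqref{eq:sobolev} gives on every closed Riemannian manifold an inequality $S_{m,p}^2\|v\|_{p^*}^2\le\|\nabla v\|_p^2+B\|v\|_p^2$. Druet \cite{Dr99} proved this by blow-up analysis in his solution of Aubin's conjecture; see also Aubin and Li \cite{AL}. He showed in \cite{Dr98} that the version with $p$-th powers can fail when $p>2$.

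\paragraph{An extrapolation principle.}
Both theorems follow from a statement that involves no immersion. It also covers the Gagliardo--Nirenberg family of \cite{DD}, which we parametrize by a real number $N$ with $N\ge m$ and $N>p$. Set
\begin{equation}\label{eq:exponents}
\gamma=\frac Np-1,\quad r=\frac N\gamma,\quad a=\frac{N-1}\gamma,\quad
\kappa=N-\frac mq,\quad \theta=\frac m{r(\kappa-1)}.
\end{equation}
Note that $\kappa\ge N/p>1$. With norms taken on $\R^m$, define
$$
U_N=\bigl(1+|x|^q/q\bigr)^{-\gamma},\qquad
G_N=\frac{\|\nabla U_N\|_p^\theta\,\|U_N\|_a^{1-\theta}}{\|U_N\|_r}.
$$
When $N=m$ we have $r=p^*$, $\theta=1$ and $G_N=S_{m,p}$.

\begin{theorem}\label{thm:abstract}
Let $\Sigma$ be a Riemannian $m$-manifold without boundary, and let $\sigma$ be a positive constant multiple of its volume measure. Let $h\ge0$ be a continuous function and $\beta\ge0$ a constant. Suppose that
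\begin{equation}\label{eq:LS}
\frac t2\Bigl[\int_\Sigma\Bigl(\frac{|\nabla f|^2}f+h^2f\Bigr)\dd\sigma-\beta^2\Bigr]
-\int_\Sigma f\log f\dd\sigma\ge m+\frac m2\log(2\pi t)
\end{equation}
for all $t>0$ and all probability densities $f$ with $\sqrt f\in\Lip_c(\Sigma)$. Then for every $p\ge2$ there is a constant $C_p$, depending only on $p$, such that the following hold for $v\in\Lip_c(\Sigma)$.
\begin{enumerate}
\item[(i)] If $\|v\|_p=1$, then
$$
\Bigl(\|\nabla v\|_p^2+\frac{C_p}{p^2}\|hv\|_p^2\Bigr)^{p/2}-\Bigl(\frac\beta p\Bigr)^p
\ge L_{m,p}\exp\Bigl(\frac pm\int_\Sigma|v|^p\log|v|^p\dd\sigma\Bigr).
$$
\item[(ii)] If $N\ge m$ and $N>p$, then
$$
G_N\|v\|_r\le\bigl(\|\nabla v\|_p^2+C_p\|hv\|_p^2\bigr)^{\theta/2}\|v\|_a^{1-\theta}.
$$
\end{enumerate}
\end{theorem}

In particular, (ii) holds with $h=|H|$ on every submanifold of a Cartan--Hadamard manifold. Implications between inequalities of this kind are classical when constants may be lost; see Bakry, Coulhon, Ledoux and Saloff-Coste \cite{BCLS}. The content of Theorem~\ref{thm:abstract} is that the leading constant survives, although no isoperimetric or curvature hypothesis is made.

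The theorem also applies to Perelman's entropy $\nu=\inf_{\tau>0}\mu(g,\tau)$ \cite{Pe}. If a closed manifold has $\nu>-\infty$, then \eqref{eq:LS} holds with $h^2=\Scal_+$ and $\beta=0$ for $e^{-\nu}$ times the volume measure. Hence, with norms in the volume measure,
$$
e^{2\nu/m}S_{m,p}^2\|v\|_{p^*}^2\le\|\nabla v\|_p^2+C_p\bigl\|\Scal_+^{1/2}v\bigr\|_p^2,
\qquad 2\le p<m.
$$
Since $\nu$ is nondecreasing under the Ricci flow, the same constants work along the whole flow.

We do not treat $1\le p<2$. Thus the sharp isoperimetric inequality for minimal submanifolds of Cartan--Hadamard manifolds is not proved here. Nor do we determine the least $C_p$ or the equality cases.

\paragraph{Proofs and organization.}
For $p>2$, the Euclidean extremal $e^{-|x|^q/q}$ is a mixture of Gaussians. This classical fact has been used for entropy inequalities, for instance in \cite{ENT}. We imitate the mixture on $\Sigma$ by writing an arbitrary density as $\sum_j\xi_je^{-\phi/t_j}$, with a single function $\phi$. A degree argument gives every summand its Euclidean mass. The quadratic inequalities for the summands then add up to the $L^p$ inequality.

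For the power inequalities we take a minimizer $u$ of a subcritical problem, and apply the $L^p$ logarithmic inequality to the densities $e^{-sP}$, where $P=u^{-1/\gamma}$. Testing along a family of exponentials is the idea of the Herbst argument, and a similar comparison appears in Ledoux's work on volume growth \cite{Le}. Here the Euler--Lagrange equation ties the energies of these densities to their masses. After a change of variable in $s$, the resulting inequality integrates to the Gamma integral that occurs in the Euclidean constant.

Section~\ref{sec:input} states the geometric input. Section~\ref{sec:mix} constructs the decomposition, and Section~\ref{sec:log} proves Theorem~\ref{thm:abstract}(i). Section~\ref{sec:power} proves part~(ii). Section~\ref{sec:sharp} deduces Theorems~\ref{thm:sobolev} and~\ref{thm:log} and their sharpness.

\section{The quadratic logarithmic inequality}\label{sec:input}

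On $\{f=0\}$ we set $|\nabla f|^2/f=0$ and $f\log f=0$. The following result is \cite[Theorem~1.1, Corollary~8.2 and Lemma~8.3]{ChM}. Its proof there builds on \cite[Theorem~3.1]{OAI}.

\begin{proposition}[Chen--Ma]\label{prop:input}
Suppose that $\Sec_M\le-b^2$ and that the metric induced on $\Sigma$ is complete. Let $f\ge0$ be a probability density with $\sqrt f\in W^{1,2}(\Sigma)$ and $\int_\Sigma(|H|^2+|\log f|)f\dd\sigma<\infty$. Then
\begin{equation}\label{eq:input}
\int_\Sigma\Bigl(\frac{|\nabla f|^2}f+|H|^2f\Bigr)\dd\sigma-(m-1)^2b^2
\ge2\pi em\exp\Bigl(\frac2m\int_\Sigma f\log f\dd\sigma\Bigr).
\end{equation}
\end{proposition}

\begin{lemma}\label{lem:input}
Whether or not $\Sigma$ is complete, \eqref{eq:LS} holds with $h=|H|$ and $\beta=(m-1)b$.
\end{lemma}

\begin{proof}
Let $\sqrt f\in\Lip_c(\Sigma)$. Choose a smooth proper function $\rho\ge0$ on $\Sigma$ that vanishes near the support of $f$. Give $\R\times M$ the complete metric $d\tau^2+\cosh^2(b\tau)g$. By the warped-product formulas \cite{BO}, each of its sectional curvatures is a convex combination of $-b^2$ and a number
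$$
\frac{\Sec_M-b^2\sinh^2(b\tau)}{\cosh^2(b\tau)}\le-b^2.
$$
The slice $\{0\}\times M$ is a totally geodesic copy of $M$. The immersion $(\rho,\iota)$ induces a complete metric, because the proper function $\rho$ is $1$-Lipschitz for it. Near the support of $f$ it has the same metric and mean curvature as $\iota$. So \eqref{eq:input} holds for $f$. Finally,
$$
\frac{tx}2-\frac m2\log\frac x{2\pi em}\ge m+\frac m2\log(2\pi t)\qquad(x,t>0),
$$
which turns \eqref{eq:input} into \eqref{eq:LS}.
\end{proof}

\section{Gaussian mixtures}\label{sec:mix}

In this section and the next we assume the hypotheses of Theorem~\ref{thm:abstract}. For a probability measure $\mu$ on $(0,\infty)$ and numbers $w,h\ge0$, define
$$
\Lambda_\mu(w,h)=\sup_{z\ge0}\Bigl[zw+\log\int e^{-z^2/(2t)+th^2/2}\dd\mu(t)\Bigr]\in[0,\infty].
$$

\begin{proposition}\label{prop:mix}
Every probability density $f$ with $\sqrt f\in\Lip_c(\Sigma)$ satisfies
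\begin{equation}\label{eq:mix}
m+\log\int(2\pi t)^{m/2}e^{t\beta^2/2}\dd\mu(t)
\le\int_{\{f>0\}}\Bigl[\Lambda_\mu\Bigl(\frac{|\nabla f|}f,h\Bigr)-\log f\Bigr]f\dd\sigma.
\end{equation}
\end{proposition}

\begin{proof}
We first replace $\mu$ by finitely many atoms. For a large integer $n$, let $t_j=j2^{-n}$ and $\mu_j=\mu([t_j,t_{j+1}))$, where $1\le j\le n2^n$. Keep only the indices with $\mu_j>0$. Since $e^{-z^2/(2t)+th^2/2}$ is nondecreasing in $t$,
\begin{equation}\label{eq:round}
\sum_j\mu_je^{-z^2/(2t_j)+t_jh^2/2}\le\int e^{-z^2/(2t)+th^2/2}\dd\mu(t).
\end{equation}
Put
$$
\mathcal Z_n=\sum_j\mu_j(2\pi t_j)^{m/2}e^{t_j\beta^2/2},\qquad
\omega_j=\frac{\mu_j(2\pi t_j)^{m/2}e^{t_j\beta^2/2}}{\mathcal Z_n}.
$$
By monotone convergence, $\mathcal Z_n$ tends to the integral on the left of \eqref{eq:mix}. It therefore suffices to bound $m+\log\mathcal Z_n$.

Let $\Delta$ be the simplex of vectors $\xi=(\xi_j)$ with $\xi_j\ge0$ and $\sum_j\xi_j=1$. For $\xi\in\Delta$ and $y>0$, the equation
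$$
\sum_j\xi_je^{-\Phi/t_j}=y
$$
has a unique real solution $\Phi=\Phi_\xi(y)$. It is continuous in $\xi$ and smooth in $y$. Set $F_j(y)=\xi_je^{-\Phi_\xi(y)/t_j}$ and $F_j(0)=0$, so that $\sum_jF_j(y)=y$. By dominated convergence,
$$
\xi\longmapsto\Bigl(\int_\Sigma F_j(f)\dd\sigma\Bigr)_j
$$
is a continuous map from $\Delta$ to itself. It sends each face into itself, since $\xi_j=0$ implies $F_j=0$. Its restriction to $\partial\Delta$ is therefore homotopic to the identity within $\partial\Delta$, by linear interpolation, and so the map is onto. Choose $\xi$ with image $(\omega_j)$. Then every $\xi_j$ is positive, and the functions $f_j=F_j(f)$ satisfy
$$
\sum_jf_j=f,\qquad\int_\Sigma f_j\dd\sigma=\omega_j.
$$

Implicit differentiation gives
$$
0\le\frac{yF_j'(y)}{F_j(y)}=\frac{y/t_j}{\sum_iF_i(y)/t_i}\le\frac{\max_it_i}{t_j}.
$$
Together with $F_j(y)\le y$, this shows that $\sqrt{F_j(y)}$ is a Lipschitz function of $\sqrt y$. Hence $\sqrt{f_j}\in\Lip_c(\Sigma)$. On $\{f>0\}$ put $\phi=\Phi_\xi(f)$ and $z=|\nabla\phi|$. Then $\nabla f_j=-f_j\nabla\phi/t_j$ almost everywhere. These gradients all point in the same direction, so
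\begin{equation}\label{eq:parallel}
\sum_j\frac{z^2}{t_j}f_j=z|\nabla f|.
\end{equation}

Apply \eqref{eq:LS} to $f_j/\omega_j$ with $t=t_j$, multiply by $\omega_j$ and add. By the definition of $\omega_j$, the result is
$$
m+\log\mathcal Z_n\le\int_{\{f>0\}}\sum_jf_j
\Bigl[\frac{z^2}{2t_j}+\frac{t_jh^2}2+\log\frac{\mu_j}{f_j}\Bigr]\dd\sigma.
$$
By \eqref{eq:parallel} and the concavity of the logarithm, the integrand equals
$$
z|\nabla f|+\sum_jf_j\log\frac{\mu_je^{-z^2/(2t_j)+t_jh^2/2}}{f_j}
\le z|\nabla f|+f\log\frac{\sum_j\mu_je^{-z^2/(2t_j)+t_jh^2/2}}f.
$$
By \eqref{eq:round}, this is at most $f\Lambda_\mu(|\nabla f|/f,h)-f\log f$.
\end{proof}

\section{The \texorpdfstring{$L^p$}{Lp} logarithmic inequality and the curvature correction}\label{sec:log}

For $p\ge2$ and $x,y\ge0$, convexity of $s\mapsto s^{p/2}$ gives
\begin{equation}\label{eq:split}
(x^2+y^2)^{p/2}=\inf_{0<\lambda<1}\bigl[\lambda^{1-p/2}x^p+(1-\lambda)^{1-p/2}y^p\bigr].
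\end{equation}

Let $p>2$, so that $1<q<2$. The function $y\mapsto\exp(-(2y)^{q/2}/q)$ is completely monotone, equals one at zero and vanishes at infinity. By Bernstein's theorem \cite[Theorems~1.4 and~3.7]{SSV}, there is a probability measure $\mu$ on $(0,\infty)$, depending only on $p$, such that
\begin{equation}\label{eq:bernstein}
e^{-z^q/q}=\int e^{-z^2/(2t)}\dd\mu(t)\qquad(z\ge0).
\end{equation}
We fix this measure. Write $c=c_{m,p}$ and $t_*=c^{2/m}/(2\pi)$.

\begin{lemma}\label{lem:kernel}
There is a constant $K_0$, depending only on $p$, such that for $w,h\ge0$ and $0<\lambda<1$,
\begin{equation}\label{eq:Lambda}
\Lambda_\mu(w,h)\le\frac{\lambda^{1-p/2}}p\,w^p+K_0(1-\lambda)^{1-p/2}h^p+K_0h^2.
\end{equation}
Moreover, for every $y\ge0$,
\begin{equation}\label{eq:mass}
\int(2\pi t)^{m/2}e^{ty/2}\dd\mu(t)\ge c\,e^{t_*y/2}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:bernstein}, $\mu([s,\infty))\le\exp(z^2/(2s)-z^q/q)$ for all $z\ge0$. The choice $z^{2-q}=s$ gives
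$$
\mu([s,\infty))\le\exp\Bigl[-\Bigl(\frac1q-\frac12\Bigr)s^{p/(p-2)}\Bigr].
$$
Thus $\exp(\eps t^{p/(p-2)})$ is $\mu$-integrable for some $\eps>0$. By Young's inequality, the function $\psi(y)=\log\int e^{ty/2}\dd\mu(t)$ is at most a constant times $1+y^{p/2}$. It is convex and $\psi(0)=0$, so $\psi(y)\le\psi(1)y$ on $[0,1]$. Hence $\psi(y)\le K_0(y+y^{p/2})$ for all $y\ge0$.

H\"older's inequality with exponents $1/\lambda$ and $1/(1-\lambda)$, followed by \eqref{eq:bernstein}, gives
$$
\log\int e^{-z^2/(2t)+th^2/2}\dd\mu(t)
\le-\lambda^{1-q/2}\frac{z^q}q+(1-\lambda)\psi\Bigl(\frac{h^2}{1-\lambda}\Bigr).
$$
Since $\sup_z(zw-\lambda^{1-q/2}z^q/q)=\lambda^{1-p/2}w^p/p$, this proves \eqref{eq:Lambda}.

Integrating \eqref{eq:bernstein} over $\R^m$, with $z=|x|$, gives $c=\int(2\pi t)^{m/2}\dd\mu(t)$. The function $x\mapsto x\exp(yx^{2/m}/(4\pi))$ is a sum of convex powers with nonnegative coefficients. Jensen's inequality for it, with $x=(2\pi t)^{m/2}$, is \eqref{eq:mass}.
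\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}(i)]
For $p=2$, optimization of \eqref{eq:LS} in $t$ gives the assertion with $C_2=1$. Let $p>2$, and set
$$
K_1=(pK_0)^{2/p},\qquad C_p=1+K_1+pK_0.
$$
The density $f=|v|^p$ has $\sqrt f\in\Lip_c(\Sigma)$. Write
$$
\mathcal S=-\int_\Sigma f\log f\dd\sigma,\qquad
A=p\|\nabla v\|_p,\qquad B=\|hv\|_p,\qquad D=(A^2+C_pB^2)^{1/2}.
$$
The numbers $A$ and $B$ are the norms of $|\nabla f|/f$ and $h$ in $L^p(f\dd\sigma)$. They dominate the corresponding $L^2$ norms, so \eqref{eq:LS} gives
\begin{equation}\label{eq:crude}
\mathcal S+\frac t2(D^2-\beta^2)\ge m+\frac m2\log(2\pi t)\qquad(t>0).
\end{equation}
Letting $t\to\infty$ shows that $D>\beta$. Define $R>0$ by $R^p(D^p-\beta^p)=m$. Then $RD\ge1$. By \eqref{eq:cL}, the assertion is equivalent to
\begin{equation}\label{eq:goal}
\mathcal S+\frac mp\ge m+\log c+m\log R.
\end{equation}

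Suppose first that $(R\beta)^{p-2}\ge t_*$. Take $t=R^p\beta^{p-2}$ in \eqref{eq:crude}. Since $t\ge R^2t_*$, the right side is at least $m+\log c+m\log R$. By convexity,
$$
\frac t2(D^2-\beta^2)\le\frac{R^p}p(D^p-\beta^p)=\frac mp.
$$
This proves \eqref{eq:goal}.

Suppose now that $(R\beta)^{p-2}<t_*$; this includes the case $\beta=0$. Apply Proposition~\ref{prop:mix} to the image $\mu_R$ of $\mu$ under $t\mapsto R^2t$. We have $\Lambda_{\mu_R}(w,h)=\Lambda_\mu(Rw,Rh)$. Use \eqref{eq:mass} on the left of \eqref{eq:mix} and \eqref{eq:Lambda} on the right. After integrating, optimize in $\lambda$ by \eqref{eq:split}. This gives
\begin{equation}\label{eq:mixed}
m+\log c+m\log R+\frac{t_*}2(R\beta)^2
\le\mathcal S+\frac{R^p}p(A^2+K_1B^2)^{p/2}+K_0R^2B^2.
\end{equation}
On the left, $t_*(R\beta)^2/2\ge(R\beta)^p/p$. On the right,
$$
D^p-(A^2+K_1B^2)^{p/2}\ge D^{p-2}(C_p-K_1)B^2\ge pK_0R^{2-p}B^2,
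$$
because $RD\ge1$. So the last two terms of \eqref{eq:mixed} add up to at most $(RD)^p/p$. The definition of $R$ now yields \eqref{eq:goal}.
\end{proof}

\section{The power inequalities}\label{sec:power}

In this section $\Sigma$ is a Riemannian $m$-manifold without boundary, $\sigma$ is a positive constant multiple of its volume measure, and $p\ge2$. We assume that a continuous function $V\ge0$ satisfies
\begin{equation}\label{eq:LSp}
\int_\Sigma\bigl(|\nabla v|^p+V|v|^p\bigr)\dd\sigma
\ge L_{m,p}\exp\Bigl(\frac pm\int_\Sigma|v|^p\log|v|^p\dd\sigma\Bigr)
\end{equation}
for all $v\in\Lip_c(\Sigma)$ with $\|v\|_p=1$. By density and the local Sobolev embedding, \eqref{eq:LSp} extends to $W_0^{1,p}(\Omega)$ for each relatively compact smooth open set $\Omega$. Put
$$
\mathcal E(u)=\int_\Sigma\bigl(|\nabla u|^p+p^pV|u|^p\bigr)\dd\sigma.
$$

\begin{proposition}\label{prop:power}
If $N\ge m$ and $N>p$, then every $u\in\Lip_c(\Sigma)$ satisfies
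\begin{equation}\label{eq:power}
G_N\|u\|_r\le\mathcal E(u)^{\theta/p}\|u\|_a^{1-\theta}.
\end{equation}
\end{proposition}

We use the exponents \eqref{eq:exponents} and again write $c=c_{m,p}$. The formula $\Gamma(N)P^{-N}=\int_0^\infty s^{N-1}e^{-sP}\dd s$ gives
\begin{equation}\label{eq:IN}
I_N:=\int_{\R^m}\bigl(1+|x|^q/q\bigr)^{-N}\dd x=c\,\frac{\Gamma(\kappa)}{\Gamma(N)}.
\end{equation}

\subsection{The mass of a solution}

On $\R^m$ with $V=0$, the function $(\ell+|x|^q/q)^{-\gamma}$ solves equation \eqref{eq:EL} below, and the integral of its $r$-th power is $I_N\ell^{-\kappa}$. We show that no solution on $\Sigma$ has smaller mass.

\begin{lemma}\label{lem:solution}
Let $N>\max\{m,p\}$ and $\ell>0$. Let $\Omega$ be a relatively compact smooth open set, and let $u\in W^{1,p}_0(\Omega)$ be a bounded, nonnegative, nonzero weak solution of
\begin{equation}\label{eq:EL}
\gamma^{1-p}\bigl(-\Delta_pu+p^pVu^{p-1}\bigr)+(N-m)u^{a-1}=N\ell\,u^{r-1}.
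\end{equation}
Then $\int_\Omega u^r\dd\sigma\ge I_N\ell^{-\kappa}$.
\end{lemma}

\begin{proof}
All integrals with respect to $\sigma$ in this proof are taken over $\{u>0\}$. On this set put $P=u^{-1/\gamma}$. Then $P$ has a positive lower bound, and $|\nabla P|^p=\gamma^{-p}P^N|\nabla u|^p$. Let $\alpha=N/q=(\gamma+1)(p-1)$. For $s>0$ define
$$
Y(s,P)=s^{-1-\alpha}\int_s^\infty\tau^\alpha e^{-\tau P}\dd\tau,
$$
$$
Z(s)=\int e^{-sP}\dd\sigma,\qquad
E(s)=\int\Bigl[|\nabla P|^pe^{-sP}+\gamma^{1-p}p^pVP^p\,Y(s,P)\Bigr]\dd\sigma.
$$
The functions $Z$ and $E$ are positive and smooth. They decay exponentially as $s\to\infty$, because $P$ is bounded below.

\emph{The equation.} Extended by zero, $P^{\alpha+1}e^{-sP}$ is a Lipschitz function of $u$ that vanishes at $u=0$. It is therefore an admissible test function in \eqref{eq:EL}. Since $\gamma+1+\alpha=N$, the weak equation becomes
$$
\int\Bigl[(sP-1-\alpha)|\nabla P|^p+\gamma^{1-p}p^pVP^p\Bigr]e^{-sP}\dd\sigma
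=\int\bigl[N\ell-(N-m)P\bigr]e^{-sP}\dd\sigma.
$$
We have $-s\partial_sY-(1+\alpha)Y=e^{-sP}$. So this identity reads
\begin{equation}\label{eq:ODE}
-sE'-(1+\alpha)E=N\ell Z+(N-m)Z'.
\end{equation}
Introduce the positive functions
$$
A=\frac{sE}{mZ},\qquad B=\frac{mA+N-m}N,\qquad y=\frac AB,\qquad z=\frac{\ell s}B.
$$
For the Euclidean solution, $A=B=y=1$. Since $NBZ=sE+(N-m)Z$, equation \eqref{eq:ODE} says that $(NBZ)'=-\alpha E-N\ell Z$. Equivalently,
\begin{equation}\label{eq:logODE}
s\frac{(BZ)'}{BZ}=-\frac mq\,y-z.
\end{equation}

\emph{The logarithmic inequality.} Write $x=sP$. The substitution $\tau=s+\zeta/P$ and the bound $(1+\zeta/x)^{\gamma+1}\ge\gamma\zeta/x$ give
$$
x^pY(s,P)=e^{-x}x^{p-1}\int_0^\infty\Bigl(1+\frac\zeta x\Bigr)^\alpha e^{-\zeta}\dd\zeta
\ge\gamma^{p-1}\Gamma(p)e^{-x}\ge\gamma^{p-1}e^{-x}.
$$
Consequently the function $v=(e^{-sP}/Z)^{1/p}$, extended by zero, lies in $W_0^{1,p}(\Omega)$ and satisfies
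$$
\int\bigl(|\nabla v|^p+Vv^p\bigr)\dd\sigma\le\frac{s^pE}{p^pZ}=m\,p^{-p}s^{p-1}A.
$$
Also $\|v\|_p=1$ and $\int v^p\log v^p\dd\sigma=sZ'/Z-\log Z$. Thus \eqref{eq:LSp} and \eqref{eq:cL} give
$$
\log Z-s\frac{Z'}Z\ge\log c+\frac mq-\frac mq\log s-\frac mp\log A.
$$
Eliminate $sZ'/Z$ by \eqref{eq:logODE}, and use $sB'/B=1-sz'/z$. Substituting $s=zB/\ell$ and $A=yB$, we obtain
\begin{equation}\label{eq:key}
\begin{aligned}
\log(s^NZ)\ge{}&\log\bigl(c\,\ell^{-\kappa}z^\kappa e^{-z}\bigr)+\frac{sz'}z-1\\
&+\Bigl[(N-m)\log B-\frac mp\log y+\frac mq(1-y)\Bigr].
\end{aligned}
\end{equation}
The definition of $B$ gives $N=my+(N-m)/B$. Hence
$$
(N-m)\log B\ge(N-m)\Bigl(1-\frac1B\Bigr)=m(y-1),
$$
and the bracket in \eqref{eq:key} is at least $\frac mp(y-1-\log y)\ge0$. Exponentiating, and using $e^{X-1}\ge X$ with $X=sz'/z$, we conclude that
\begin{equation}\label{eq:gamma}
s^{N-1}Z(s)\ge c\,\ell^{-\kappa}z(s)^{\kappa-1}e^{-z(s)}z'(s).
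\end{equation}

\emph{Integration.} Since $B\ge(N-m)/N>0$, we have $z(s)\to0$ as $s\to0$. We claim that $z$ is unbounded. Otherwise, because $y\le N/m$, the right side of \eqref{eq:logODE} would be bounded below. Then $BZ$ would decay at most polynomially as $s\to\infty$, whereas $NBZ=sE+(N-m)Z$ decays exponentially.

Choose $s_i$ with $z(s_i)\to\infty$, and integrate \eqref{eq:gamma} over $(0,s_i)$. The right side is an exact derivative, so monotonicity of $z$ is not needed. As $u^r=P^{-N}$, we get
$$
\Gamma(N)\int u^r\dd\sigma=\int_0^\infty s^{N-1}Z(s)\dd s\ge c\,\ell^{-\kappa}\Gamma(\kappa).
$$
By \eqref{eq:IN}, this is the assertion.
\end{proof}

\subsection{Integration of the multiplier}

\begin{proof}[Proof of Proposition~\ref{prop:power}]
Assume first that $N>m$. Fix a nonempty relatively compact smooth open set $\Omega$. For $T>0$, let $\mathcal I(T)$ be the infimum of
$$
\mathcal J(u)=\frac{\mathcal E(u)}{p\gamma^p}+\frac{N-m}{N-1}\int_\Omega|u|^a\dd\sigma
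$$
over $u\in W^{1,p}_0(\Omega)$ with $\int_\Omega|u|^r\dd\sigma=T$. We have $p<a<r=Np/(N-p)$, and $r<p^*$ if $p<m$. So $W_0^{1,p}(\Omega)$ embeds compactly in $L^r(\Omega)$, and there is a nonnegative minimizer $u$.

Let $\ell$ be its Lagrange multiplier, so that $\mathcal J'(u)=\ell r\,u^{r-1}$. Multiplied by $\gamma$, this is equation \eqref{eq:EL}. Testing with $u$ shows that $\ell>0$. Since $u$ is a nonnegative subsolution of $-\Delta_pu\le Cu^{r-1}$ with zero boundary values and subcritical exponent, it is bounded by Moser iteration; see \cite[Chapter~4]{LU}. Lemma~\ref{lem:solution} gives
$$
\ell\ge(I_N/T)^{1/\kappa}.
$$

For all $\tau>0$ we have $\mathcal I(\tau^rT)\le\mathcal J(\tau u)$, with equality at $\tau=1$. It follows that $\mathcal I$ is nondecreasing, and that $\mathcal I'(T)=\ell$ at every point of differentiability. A nonnegative nondecreasing function on $(0,\infty)$ dominates the integral of its derivative. Since $\kappa>1$ and $\Omega$ was arbitrary, every $u\in\Lip_c(\Sigma)$ satisfies
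\begin{equation}\label{eq:additive}
\mathcal J(u)\ge\frac\kappa{\kappa-1}I_N^{1/\kappa}\|u\|_r^{r(1-1/\kappa)}.
\end{equation}

Hypothesis \eqref{eq:LSp} is preserved when the metric, the measure and the potential are multiplied by $R^{-2}$, $R^{-m}$ and $R^p$ respectively. Applying \eqref{eq:additive} to these data gives, for every $R>0$,
\begin{equation}\label{eq:scaled}
R^{p(N-m)/\kappa}\frac{\mathcal E(u)}{p\gamma^p}+R^{-m/\kappa}\frac{N-m}{N-1}\|u\|_a^a
\ge\frac\kappa{\kappa-1}I_N^{1/\kappa}\|u\|_r^{r(1-1/\kappa)}.
\end{equation}
Here we used $p\kappa-m=p(N-m)$. Minimizing in $R$ gives an inequality of the form \eqref{eq:power}, with a constant depending only on $m$, $p$ and $N$.

To identify that constant, evaluate \eqref{eq:scaled} at $U_N$ on $\R^m$, with $V=0$. Formula \eqref{eq:IN} gives $I_{N-1}=I_N(N-1)/(\kappa-1)$, and therefore
$$
\frac{\|\nabla U_N\|_p^p}{p\gamma^p}=\frac qp(I_{N-1}-I_N)=\frac mp\cdot\frac{I_N}{\kappa-1},
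\qquad
\frac{N-m}{N-1}\|U_N\|_a^a=(N-m)\frac{I_N}{\kappa-1}.
$$
The left side of \eqref{eq:scaled} is then minimal at $R=1$. There it equals $\kappa I_N/(\kappa-1)$, which is also the value of the right side. So $U_N$ gives equality, and the constant is $G_N$.

It remains to treat $N=m$, which requires $p<m$. Fix $u\in\Lip_c(\Sigma)$ and let $N\downarrow m$ in \eqref{eq:power}. The exponents \eqref{eq:exponents} converge, and $\kappa\to m/p>1$. The formulas just displayed show that $G_N\to G_m$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}(ii)]
Fix $0<\lambda<1$. Keep the measure $\sigma$, and multiply the metric by the constant that changes $|\nabla v|^p$ into $\lambda^{1-p/2}|\nabla v|^p$. By part~(i) and \eqref{eq:split}, hypothesis \eqref{eq:LSp} holds for the new metric with
$$
V=(1-\lambda)^{1-p/2}p^{-p}C_p^{p/2}h^p.
$$
Proposition~\ref{prop:power} therefore gives \eqref{eq:power} with
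$$
\mathcal E(v)=\lambda^{1-p/2}\|\nabla v\|_p^p+(1-\lambda)^{1-p/2}C_p^{p/2}\|hv\|_p^p,
$$
where the gradient is again that of the original metric. Take the infimum over $\lambda$ and use \eqref{eq:split}.
\end{proof}

\section{The geometric inequalities and their sharpness}\label{sec:sharp}

\begin{proof}[Proof of Theorems~\ref{thm:sobolev} and~\ref{thm:log}]
By Lemma~\ref{lem:input}, Theorem~\ref{thm:abstract} applies with $h=|H|$ and $\beta=(m-1)b$. Part~(i) is \eqref{eq:log}, and part~(ii) with $N=m$ is \eqref{eq:sobolev}. We turn to the assertions of sharpness.

\emph{The leading constants.} Transfer a function in $C_c^\infty(\R^m)$ to $\Sigma$ by normal coordinates at scale $\eps$. As $\eps\to0$, the terms containing $H$ and $b$ are of lower order than the gradient term. A larger constant on $\Sigma$ would thus give the Euclidean inequality with that constant. This is impossible, as cutoffs of $U_m$ and of $e^{-|x|^q/(pq)}$ show.

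\emph{The curvature term.} Let $b>0$, and let $\Sigma=\mathbb H^m(-b^2)$ be totally geodesic in $\mathbb H^{m+k}(-b^2)$. Let $d$ be the distance from a point of $\Sigma$. For $\eta>(m-1)b$, the function $v=e^{-\eta d/p}$ belongs to $W^{1,p}(\Sigma)$, and $\|\nabla v\|_p=(\eta/p)\|v\|_p$. If a number larger than $((m-1)b/p)^p$ is subtracted, then normalized cutoffs of $v$, with $\eta$ near $(m-1)b$, make the left side of \eqref{eq:log} negative.

\emph{The exponent two.} Let $\Sigma$ be the unit sphere in $\R^{m+1}\subset\R^{m+k}$, so that $b=0$ and $|H|=m$. Let $d$ be the intrinsic distance from a point, and put
$$
v^p=Z_\eps^{-1}\exp\bigl(-(d/\eps)^q/q\bigr),\qquad
\delta=\frac{(m-1)\eps^2}{6c_{m,p}}\int_{\R^m}|x|^2e^{-|x|^q/q}\dd x,
$$
where $Z_\eps$ is chosen so that $\|v\|_p=1$. The volume density in normal coordinates is $1-(m-1)d^2/6+O(d^4)$. Hence
$$
Z_\eps=c_{m,p}\eps^m\bigl(1-\delta+O(\eps^4)\bigr),\qquad
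\int_\Sigma(d/\eps)^qv^p\dd\sigma=m-2\delta+O(\eps^4).
$$
The last integral equals $(p\eps)^p\|\nabla v\|_p^p$. It follows that
$$
\frac{\|\nabla v\|_p^p}{L_{m,p}\exp\bigl(\frac pm\int_\Sigma v^p\log v^p\dd\sigma\bigr)}
=1-\frac{3p\delta}m+O(\eps^4).
$$
For any $s>2$ and any constant $C$,
$$
\bigl(\|\nabla v\|_p^s+C\|Hv\|_p^s\bigr)^{p/s}=\|\nabla v\|_p^p\bigl(1+O(\eps^s)\bigr).
$$
Since $\delta$ is a positive multiple of $\eps^2$, inequality \eqref{eq:log} with this combination fails for small $\eps$.
\end{proof}

The restriction $p\ge2$ comes from \eqref{eq:bernstein}. When $p<2$, the function $e^{-z^q/q}$ decays faster than every Gaussian, and so it is not a mixture of Gaussians.

\end{document}
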